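\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\my}{\mathcal{Y}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\um}{\mathcal{U}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\bk}{\mathbf{K}}
\newcommand{\hk}{\widehat{\mathbf{K}}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
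\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\numberwithin{equation}{section}
\title{Exact motivic measures of the moduli spaces of pure sheaves on $\mathbb{P}^2$, fine or not.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{flushleft}{\textbf{Abstract.}} Let $\mm(d,\chi)$ be the stack of stable 1-dimensional sheaves on $\p^2$ of degree $d$ and Euler characteristic $\chi$. Yuan found its motivic measure up to an error of codimension $d-1$. We give an explicit formula with no error term. It holds for every motivic measure if $\gcd(d,\chi)$ is squarefree, and for all $(d,\chi)$ if the measure is multiplicative on $PGL_r$-torsors. The coarse moduli space needs a correction term. When $\gcd(d,\chi)$ is a prime $p$ we compute it exactly, as a multiple of $[BPGL_p]-[PGL_p]^{-1}$. We also find the class of the stack of semistable sheaves over each single curve, reduced or not.
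\end{flushleft}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}
We work over $\mathbb C$. Let $\mm^{ss}(d,\chi)\supset\mm(d,\chi)$ be the stacks of semistable and of stable 1-dimensional sheaves on $\p^2$ with degree $d>0$ and Euler characteristic $\chi$. Let $M(d,\chi)$ be the coarse space of $\mm(d,\chi)$. Let $\bk$ be the Grothendieck ring of stacks with affine stabilizers, and put $q=\mathbb L=[\mathbb A^1]$. A motivic measure is a ring homomorphism $\mu_A:\bk\to A$, so an identity in $\bk$ holds for every measure. We write $A_m\subset\bk$ for the span of the stacks of dimension $\leq m$, and $\hk=\varprojlim\bk/A_m$.

The main theorem of Yuan's paper \cite{y1} is the congruence
\[[\mm(d,\chi)]\equiv\frac{q^{3d+1+2\chi_0}}{q-1}\,\big[Hilb^{\frac{d(d-3)}2-\chi_0}(\p^2)\big]\mod A_{d^2-\rho_d},\]
stated together with a version for $M(d,\chi)$. Here $\chi_0\equiv\pm\chi$ mod $d$ lies in $[-\frac{3d}2,-d]$. The number $\rho_d$ is $d-1$ if $d$ is a prime or twice a prime, and is $7$ otherwise. The estimates of \cite{y2} allow $\rho_d=d-1$ for all $d$.

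Later work mostly concerns Betti numbers. Bousseau \cite{bo} gave an algorithm for the intersection Betti numbers, and Maulik and Shen \cite{ms} proved that they do not depend on $\chi$. For coprime $(d,\chi)$, closed formulas for $b_i$ were found for $i\leq 2d$ in \cite{y3} and for $i\leq4d-22$ in \cite{gw}. See \cite{wy,fgz} for recent developments, and \cite{ik} for a prediction from physics in terms of Macdonald polynomials. We return to the objects of \cite{y1}, namely the classes of $\mm(d,\chi)$ and $M(d,\chi)$ for arbitrary $(d,\chi)$. The main interest is in the case $\gcd(d,\chi)>1$. There the stable locus is not compact and has no universal sheaf, so intersection Betti numbers do not give its class.

Put $\kappa=(q-1)(1-z)$. For a partition $\lambda$ with cells $(i,j)$, $1\leq j\leq\lambda_i$, of arm $a$ and leg $l$, put
\begin{gather*}
N_\lambda(u)=\prod(q^a-uz^{l+1})(q^{a+1}-u^{-1}z^l),\qquad w_\lambda=N_\lambda(1),\\
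\tau_\lambda=\prod(-q^{j-1}z^{i-1}),\qquad \beta_\lambda=\sum q^{1-j}z^{1-i},\qquad W_\lambda=1+\frac{\kappa\beta_\lambda}{qz}.
\end{gather*}
Let $\tH_\lambda[X]=\tH_\lambda[X;q,z]$ be the modified Macdonald polynomial. Define $\bh_d(q,z)$ by
\begin{equation}\label{Z}
\sum_{d>0}\bh_dT^d=\kappa\Log\mz(T),\qquad
\mz(T)=\sum_{\lambda,\nu}\frac{q^{|\lambda|+2|\nu|}\,\tau_\nu^2\,\tH_\nu[-(1+q)W_\lambda]}{\tau_\lambda\, w_\lambda w_\nu}\,T^{|\lambda|+|\nu|}.
\end{equation}
The $\bh_d$ are Laurent polynomials (Proposition \ref{adm}). For $e,n\geq1$ define $s_{e,n}(q)$ and $P_{e,n}(q)$ by
\begin{gather}
1+\sum_{n}(-1)^{ne}q^{\frac{ne(3-ne)}2}s_{e,n}x^n=\Exp\Big[\sum_n\frac{\bh_{ne}(q,1)}{q-1}x^n\Big],\label{s}\\
\Big(1+\sum_ns_{e,n}x^n\Big)\circ\Exp\Big[\sum_n\frac{P_{e,n}}{1-q}x^n\Big]=1,\qquad\text{where } x^a\circ x^b=q^{e^2ab}x^{a+b}.\label{P}
\end{gather}
Thus $P_{e,1}=(-1)^eq^{e(e-3)/2}\bh_e(q,1)$. For example $P_{1,1}=[\p^2]$, $P_{2,1}=[\p^5]$ and $P_{1,2}=[\p^5]-[\Sym^2\p^2]$.

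\begin{thm}\label{main}Let $d>0$ and $\chi$ be arbitrary. Put $n=\gcd(d,\chi)$ and $e=d/n$.

(1) $[\mm^{ss}(d,\chi)]=s_{e,n}(q)$ in $\bk$.

(2) If $n$ is squarefree, then in $\bk$ we have
\[[\mm(d,\chi)]=\frac{P_{e,n}(q)}{q-1}.\]
Otherwise this holds modulo $A_{d^2/p^2}$, where $p$ is the least prime with $p^2\mid n$.

(3) Suppose $\mu_A(Y)=\mu_A(PGL_r)\mu_A(X)$ for all $r$ and all $PGL_r$-torsors $Y\to X$, as holds for the Hodge--Deligne polynomial. Then for every $n$,
\[\mu_A(M(d,\chi))=\mu_A\big((q-1)[\mm(d,\chi)]\big)=\mu_A(P_{e,n}(q)).\]
\end{thm}

For a general measure, the passage from the stack to the scheme is not formal when $n>1$. Let $\gamma_r(q)=\prod_{i=0}^{r-1}(q^r-q^i)=[GL_r]$. Define $\epsilon_1=q-1,\epsilon_2,\ldots\in\bk$ recursively by
\begin{equation}\label{eps}[BPGL_n]=\sum_{m\mid n}\frac{\epsilon_m}{\gamma_{n/m}(q^{m^2})}.\end{equation}

\begin{thm}\label{sch}Keep the notation of Theorem \ref{main}, and let $n>1$.

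(1) $[M(d,\chi)]\equiv\sum_{m\mid n}\epsilon_m\,s_{e,n/m}(q^{m^2})$ modulo $A_{d^2+1-e(d-e)}$.

(2) If $n=p$ is prime and $P=P_{e,1}$, then in $\bk$ we have
\begin{multline*}
[M(d,\chi)]=P_{e,p}(q)+\Big([BPGL_p]-\frac1{[PGL_p]}\Big)\\
\times\Big(P(q^{p^2})-P(q)-\frac{q^{p^2}-q}{q^p-q}\big(P(q^p)-P(q)\big)\Big).
\end{multline*}
\end{thm}

The question whether $[BPGL_n]=[PGL_n]^{-1}$ goes back to \cite{bd,ek}. Bergh \cite{be} proved the equality for $n=2,3$. We know of no answer for general $n$.

\begin{coro}\label{cor}(1) If $n\leq3$, then $[M(d,\chi)]=P_{e,n}(q)$ in $\bk$.

(2) The congruence $[M(d,\chi)]\equiv(q-1)[\mm(d,\chi)]$ modulo $A_{d^2+1-(d-1)}$ holds for all $(d,\chi)$ if and only if $[BPGL_n]=[PGL_n]^{-1}$ in $\hk$ for all $n$.
\end{coro}

For arbitrary measures we do not obtain an exact formula for $\mm(d,\chi)$ when $n$ has a square factor, nor for $M(d,\chi)$ when $n$ is composite.

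The method also works over a single curve, and on other surfaces. Let $S$ be a smooth projective surface with an ample divisor $H$. Let $C\subset S$ be a reduced curve such that $K_S$ has degree $\leq0$ on each component, for instance any plane curve. For an effective divisor $D\neq0$ supported on $C$, let $\mm^{ss}_D(\chi)$ be the stack of semistable sheaves with support cycle $D$ and Euler characteristic $\chi$. Choose a sequence of point blow-ups $\pi$ over $C$ such that $\pi^{-1}(C)=\bigcup E_i$ has simple normal crossings, and let $g_i$ be the genus of $E_i$. Let $\bh_D(q,z)$ be the coefficient of $T^{\pi^*D}$ in
\begin{equation}\label{HD}
\kappa\Log\sum_{(\lambda^i)}\ \prod_i\Big((q^{1-g_i}T_i)^{|\lambda^i|}\,\tau_{\lambda^i}^{-E_i^2}\,\frac{\prod_{k=1}^{g_i}N_{\lambda^i}(\alpha_{ik}^{-1})}{w_{\lambda^i}}\Big)\prod_{i<j}\tH_{\lambda^j}[W_{\lambda^i}]^{E_i.E_j}.
\end{equation}
Put $R_0=\bz[q^{\pm1},(q^r-1)^{-1}:r\geq1]$. Let $R$ be the polynomial ring over $R_0$ on the coefficients of $t,\ldots,t^{g_i}$ in the products $\prod_k(1-\alpha_{ik}t)(1-qt/\alpha_{ik})$. We map $R$ to $\hk$ by sending the $i$-th product to the numerator of the motivic zeta function of $E_i$.

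\begin{thm}\label{fib}For every $\mu\in\mathbb Q$ we have, with coefficients in $\hk$,
\[1+\sum_D(-1)^{D^2}q^{\chi(\mo_D)}[\mm_D^{ss}(\mu D.H)]\,T^D=\Exp\Big[\sum_D\frac{\bh_D(q,1)}{q-1}T^D\Big].\]
Both sums are over the $D$ with $\mu D.H\in\bz$. The right side is computed over $R$ and then mapped to $\hk$.
\end{thm}

Our approach is the following. Yuan filters a sheaf on a multiple curve and bounds the dimensions of the resulting strata. We compute their classes when the curve is smooth, building on Schiffmann \cite{sc} and Mellit \cite{me3}. We then show that attaching such a sheaf to a given sheaf $G$ multiplies the count by a Hall--Littlewood function of $G$ evaluated at $W_\lambda$ (Proposition \ref{key}). Applied to a line, this gives \eqref{Z}. Relation \eqref{P} is the one found by Mozgovoy and Reineke \cite{mr} for quivers over finite fields. In $\bk$ it is disturbed by Brauer classes, and we show that the disturbance cancels when $n$ is squarefree. For earlier results related to Theorem \ref{fib}, on reduced singularities and on plane branches, see \cite{kt,pb}.

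Section 2 sets up the generating series. Section 3 treats non-reduced supports and proves Theorem \ref{fib}. Section 4 proves Theorems \ref{main} and \ref{sch} and the corollary. The appendix deals with the poles of \eqref{Z} and \eqref{HD}.

\emph{Notations.} (1) Square brackets after a symmetric function denote plethystic substitution, in which $q,z,x,T_i,\alpha_{ik}$ are line elements. $\Exp=\sum h_r$ is the plethystic exponential and $\Log$ is its inverse.

(2) ``Pure'' means pure of dimension one, or zero.

(3) A vector bundle on a smooth projective curve is \emph{negative} if all its Harder--Narasimhan slopes $\deg/\mathrm{rk}$ are $\leq-2$. The slope of a pure sheaf $F$ on a surface is $\chi(F)/(c_1(F).H)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some stacks and generating series.}
A morphism $\my\to\mx$ defines a function on $\mx$, whose value at a field-valued point is the class of the fibre. Its integral is $[\my]$. The integral of a linear combination of such functions depends only on its values, by noetherian induction (see \cite[Proposition 2.6.1]{fss1}). So integrals can be computed fibre by fibre. We stratify without comment so that kernels, saturations and socles commute with base change.

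For a pure sheaf $F$ with cycle $D$ on a smooth projective surface $S$, put
\[\wt(F)=(-1)^{D^2}q^{\chi(\mo_D)}z^{-\chi(F)}.\]
An extension of $F_2$ by $F_1$ has weight $q^{-D_1.D_2}\wt(F_1)\wt(F_2)$. If $\Ext^2(F_2,F_1)=0$, the stack of these extensions has class $q^{-\chi(F_2,F_1)}=q^{D_1.D_2}$. Over this stack we therefore have
\begin{equation}\label{mult}\int\wt(F)=\wt(F_1)\wt(F_2).\end{equation}
For a class $\mf$ of pure sheaves put $Z(\mf)=\int_\mf\wt(F)T^D$.

The next lemma is used in two settings. In the first we take all pure sheaves on $\p^2$, and $D$ stands for the degree. In the second we take the pure sheaves supported on a curve $C$ as in Theorem \ref{fib}.

\begin{lemma}\label{trunc}Let $\mf$ be a constructible class closed under subsheaves and extensions. Suppose that, for each $D$, $\chi$ is bounded above on $\mf$ and $\mf$ contains all semistable sheaves with $\chi\ll0$. Suppose that $Z(\mf)$ is the image of $\Exp[\sum c_{D,\chi}T^Dz^{-\chi}]$, where $c_{D,\chi}\in R$ vanishes for $\chi\gg0$ and equals $c_D$ for $\chi\ll0$. Then the series $Z_\mu$ of semistable sheaves of slope $\mu$ is the image of
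$\Exp[\sum_{\mu D.H\in\bz}c_DT^Dz^{-\mu D.H}]$.
\end{lemma}
\begin{proof}The sheaves in $\mf$ with given $(D,\chi)$ form a bounded family, because their subsheaves have bounded slope. Tensoring with $K_S$ does not increase the maximal slope. So by Serre duality $\Ext^2(F_2,F_1)=0$ when all slopes of $F_1$ exceed those of $F_2$.

Fix $D_0$ and ignore all monomials $T^D$ which do not divide $T^{D_0}$. Take $a\ll0$. A sheaf lies in $\mf$ if and only if the part of its Harder--Narasimhan filtration with slopes $>a$ does. By \eqref{mult}, $Z(\mf)=Z'\prod_{\mu\leq a}Z_\mu$, where $Z'$ is supported in slopes $>a$. A factorization with these supports and with constant terms 1 is unique, by induction on $D$. Splitting the sum $\sum c_{D,\chi}T^Dz^{-\chi}$ by slope gives another one. This proves the lemma for $\mu\leq a$, and twisting by $H$ gives all $\mu$.
\end{proof}

Let $B$ be a torsion sheaf of length $|B|$ on a smooth curve over a field containing $\mathbb C$. Let $\Fl_{\mathbf a}(B)$ be the class of the variety of flags of subsheaves of $B$ with successive quotients of lengths $a_1,a_2,\ldots$. Put $\sF_B[X]=\sum_{\mathbf a}\Fl_{\mathbf a}(B)x_1^{a_1}x_2^{a_2}\cdots$. This is multiplicative over disjoint supports.

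\begin{lemma}\label{hl}(1) $\sF_B$ is symmetric, and $\sF_B[X+Y]=\int_{B'\subset B}\sF_{B'}[X]\sF_{B/B'}[Y]$.

(2) $\sF_B[q-1]$ is the class of the variety of injections $B\to\mathcal K/\mo$, where $\mathcal K$ is the sheaf of rational functions.

(3) On $\p^1$, the integral of $\sF_B$ over the stack of extensions $B$ of $B''$ by $B'$ is $\sF_{B'}\sF_{B''}$.
\end{lemma}
\begin{proof}(1) A torsion sheaf is isomorphic to its dual $\mathcal Ext^1(-,\mo)$. Applying this to the subquotient formed by two consecutive steps exchanges $a_i$ and $a_{i+1}$. The formula is the definition.

(2) We have $\sF_B[1]=1$, so $q^{|B|}=\sF_B[q]=\int_{B'\subset B}\sF_{B'}[q-1]$. Sorting the maps $\mo\to B$ by their images gives the same recursion for the class of surjections $\mo\to B$. Now dualize.

(3) Remove a point outside the supports, so that our sheaves are vector spaces with an endomorphism. A flag in $B$ induces flags in $B'$ and $B''$. Fix these. The pairs (extension, flag) then form the quotient of the space of flag-preserving linear maps $B''\to B'$ by an action of the same vector group. This stack has class 1.
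\end{proof}

We use the following known result. It is due to Schiffmann \cite{sc} and Mellit \cite{me3} over finite fields. The version in $\hk$ is due to Fedorov, Soibelman and Soibelman (\cite[\S6]{fss1} and \cite[\S4]{fss2}). We write $\Omega^g_\lambda\in R[[z]]$ for Schiffmann's explicit term of genus $g$, which is called $\Omega_{\lambda'}$ in \cite[\S3]{me2}. One has $\Omega^0_\lambda=1/w_\lambda$.

\begin{thm}\label{known}Let $E$ be a smooth projective curve of genus $g$. Consider the pairs $(V,\theta)$ in which $V$ is a bundle on $E$ with all Harder--Narasimhan slopes $\leq0$, and $\theta$ is a nilpotent endomorphism with $\mathrm{rk}(\ker\theta^j/\ker\theta^{j-1})=\lambda_j$. Over this stack, $\int z^{-\deg V}=\Omega^g_\lambda$. If $E=\p^1$, then also
\[\int z^{-\deg V}\,\sF_{(V_\infty,\theta_\infty)}[X]=\tH_\lambda[X]/w_\lambda.\]
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
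\section{Sheaves with non-reduced supports.}
\begin{flushleft}{\textbf{$\dagger$ \large{Multiples of a smooth curve.}}}\end{flushleft}

Let $E\subset S$ be a smooth connected curve of genus $g$ with equation $\xi$. For a pure sheaf $F$, the sheaf $F^\flat=\mathcal Hom(\mo_E,F)$ is a bundle on $E$. Let $Q$ be pure and supported on $E$. Its lower filtration in the sense of \cite{y1} gives bundles
\[V_j=(\ker\xi^j/\ker\xi^{j-1})(-(j-1)E),\qquad Q^\flat=V_1\supset V_2\supset\cdots,\]
where the inclusions are induced by $\xi$. The ranks $\lambda_j$ of the $V_j$ form the \emph{type} $\lambda$ of $Q$. Let $\overline V$ be the flagged bundle formed by the saturations $\overline V_j\subset V_1$. Put $y_j=zq^{\lambda_{j+1}-\lambda_{j-1}}$, with the convention $\lambda_0=0$. Fix finitely many smooth curve germs $\Gamma_k$ transversal to $E$ at distinct points $p_k$.

\begin{lemma}\label{one}The integral of $\wt(Q)\prod_k\sF_{Q|_{\Gamma_k}}[X_k]$ over the sheaves $Q$ of type $\lambda$ with given $\overline V$ is $\omega_\lambda(\overline V)\prod_k\tH_\lambda[X_k]$, where
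\[\omega_\lambda(\overline V)=J_\lambda\,\tau_\lambda^{-E^2}\prod_jy_j^{-\deg\overline V_j}\]
and $J_\lambda\in\hk((z))$ depends only on $\lambda$ and the abstract curve $E$. Moreover
\begin{equation}\label{ZE}Z^E_\lambda:=\int_{V_1\text{ negative}}\omega_\lambda(\overline V)=(q^{1-g}z^{1+g})^{|\lambda|}\,\tau_\lambda^{-E^2}\,\Omega^g_\lambda.\end{equation}
\end{lemma}
\begin{proof}Let $Q'=Q/V_1$ and $d_j=\deg V_j$. The derived restriction of $Q'$ to $E$ has cohomology sheaves $V_2$ and $Q'|_E$. So for a coherent $\mo_E$-module $U$ we have $\Hom_S(Q',U)=\Hom_E(Q'|_E,U)$, and a functorial exact sequence
\begin{equation}\label{ext}0\to\Ext^1_E(Q'|_E,U)\to\Ext^1_S(Q',U)\to\Hom_E(V_2,U)\to0.\end{equation}
For $U=V_1$, the last arrow sends an extension $Q$ to the map induced by $\xi$. This map is injective exactly when $V_1=Q^\flat$. Hence the sheaves $Q$ with given $Q'$ and given inclusion $V_2\subset V_1$ form an affine space modulo a vector group. As $Q'|_E$ has rank $\lambda_2$ and degree $d_2+E^2\sum_{j>1}\lambda_j$, the dimension of this stack is
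\[-\chi_E(Q'|_E,V_1)=(g-1)\lambda_1\lambda_2+\lambda_1d_2-\lambda_2d_1+E^2\lambda_1\sum_{j>1}\lambda_j.\]
The expression $\lambda_1d_2-\lambda_2d_1$ is unchanged by twisting, so we can iterate. We also have
\[\chi(Q)=|\lambda|(1-g)+\sum_j\big(d_j+(j-1)\lambda_jE^2\big),\qquad \chi(\mo_{|\lambda|E})=|\lambda|(1-g)-\binom{|\lambda|}2E^2.\]
Therefore the integral of $\wt$ over the sheaves with a given chain $V_\bullet$ is $\tau_\lambda^{-E^2}\prod y_j^{-d_j}$, times a monomial depending only on $g$ and $\lambda$.

Restriction to $\Gamma_k$ is exact on our sheaves. The class of the restricted extension is the image of the class of $Q$ in $\Ext^1_{\Gamma_k}(Q'|_{\Gamma_k},V_1|_{p_k})=\Ext^1_S(Q',V_1|_{p_k})$. Compare \eqref{ext} for $V_1$ and for its quotient $\bigoplus_kV_1|_{p_k}$. The map on the left terms is surjective, because $E$ is a smooth curve. So the restricted classes are uniformly and independently distributed among those which induce the given maps $V_2|_{p_k}\to V_1|_{p_k}$. By induction, the average of $\prod_k\sF_{Q|_{\Gamma_k}}[X_k]$ for a given chain is a product over $k$. Its $k$-th factor is the average of $\sF[X_k]$ over the strictly upper triangular block matrices whose superdiagonal blocks are the maps $V_{j+1}|_{p_k}\to V_j|_{p_k}$.

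Now integrate over the chains with saturation $\overline V$. Such a chain amounts to a chain which equals $\overline V$ near all the $p_k$, together with, for each $k$, a chain which equals $\overline V$ away from $p_k$. The lengths of the quotients $\overline V_j/V_j$ add up. Flagged bundles are Zariski locally trivial, so none of these contributions depends on $\overline V$. The contribution of $p_k$ involves only the completed local ring. This gives the first formula, with a universal series $\mathcal H_\lambda[X]$ in place of $\tH_\lambda[X]$. Namely, $\mathcal H_\lambda$ is the local contribution with the factor $\sF$, divided by the one without it, which has constant term 1.

Finally take $S=E\times\p^1$. Then $Q$ is a pair $(V,\theta)$ as in Theorem \ref{known}. The bundle $V$ is an iterated extension of subsheaves of $V_1=\ker\theta$, so it is negative if and only if $V_1$ is. After a twist by a line bundle of degree 2, Theorem \ref{known} gives \eqref{ZE}. For $E=\p^1$ it gives $\mathcal H_\lambda=\tH_\lambda$.
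\end{proof}

Every pure sheaf $F$ on $S$ lies in a unique sequence
\begin{equation}\label{dec}0\to G\to F\to Q\to0,\end{equation}
where the support of $G$ does not contain $E$, and $Q$ is pure and supported on $E$.

\begin{prop}\label{key}Fix $G$, over any field containing $\mathbb C$, with support avoiding the $p_k$. Over the stack of sequences \eqref{dec} with $Q$ of type $\lambda$ and $F^\flat$ negative, we have
\[\int\wt(F)\prod_k\sF_{F|_{\Gamma_k}}[X_k]=\wt(G)\,\sF_{G|_E}[W_\lambda]\,Z^E_\lambda\prod_k\tH_\lambda[X_k].\]
\end{prop}
\begin{proof}Put $B=G(E)|_E\cong G|_E$, $V=Q^\flat$ and $r=\lambda_1$. We have $\Hom(Q,G)=0$, and $\Ext^2(Q,G)=\Ext^2(Q/V,G)=0$ by Serre duality. So the map
\[\Ext^1(Q,G)\to\Ext^1(V,G)=\Hom_E(V,B)\]
is surjective. If $\varphi$ is the image of the class of $F$, the snake lemma for $\xi$ gives $F^\flat=\ker\varphi$. In particular the degrees of subsheaves of $V$ are bounded above, and hence so is $\chi(F)$. By \eqref{mult} and Lemma \ref{one}, our integral equals
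\[\wt(G)\prod_k\tH_\lambda[X_k]\int q^{-r|B|}\omega_\lambda(\overline V),\]
taken over the pairs $(\overline V,\varphi)$ with $\ker\varphi$ negative. Let $\overline V'$ be $V'=\ker\varphi$ with the induced flag. It is enough to show that the pairs with a given $\overline V'$ contribute $\sF_B[W_\lambda]\,\omega_\lambda(\overline V')$.

Such a pair is a subsheaf $B_r\subset B$, the image of $\varphi$, with an injection $\iota:B_r\to V'\otimes\mathcal K/\mo$. Near the support of $B$, choose a basis of $V'$ whose first $\lambda_j$ vectors span $\overline V'_j$ for every $j$. Then $\iota=(\iota_1,\ldots,\iota_r)$. Let $B_i$ be the common kernel of $\iota_{i+1},\ldots,\iota_r$, so that $B_0=0$, and let $a_i=|B_i/B_{i-1}|$. For a given flag $B_\bullet$, the only condition on $\iota_i$ is that its restriction to $B_i$ has kernel $B_{i-1}$. Since $\mathcal K/\mo$ is injective, Lemma \ref{hl}(2) shows that the possible $\iota$ have class
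\[\prod_iq^{|B_r/B_i|}\,\sF_{B_i/B_{i-1}}[q-1]=\prod_i\sF_{B_i/B_{i-1}}[(q-1)q^{i-1}].\]
Also $\deg\overline V_j=\deg\overline V'_j+|B_{\lambda_j}|$. So
\[\omega_\lambda(\overline V)=\omega_\lambda(\overline V')\prod_i(y_1\cdots y_{\lambda'_i})^{-a_i},\qquad y_1\cdots y_c=z^cq^{\lambda_c+\lambda_{c+1}-r}.\]
By Lemma \ref{hl}(1), the contribution is $\omega_\lambda(\overline V')$ times the value of $\sF_B$ at
\[q^{-r}+(q-1)\sum_{c\geq1}z^{-c}\sum_{\lambda_{c+1}<i\leq\lambda_c}q^{i-1-\lambda_c-\lambda_{c+1}}=q^{-r}+(q-1)\sum_{i=1}^rq^{-i}z^{-\lambda'_i}.\]
Summing $\beta_\lambda$ column by column shows that this is $W_\lambda$.
\end{proof}

\begin{flushleft}{\textbf{$\dagger$ \large{All plane curves together.}}}\end{flushleft}

Fix a line $L\subset\p^2$. The next proof uses Serre duality for Higgs fields, as in \cite{mos}.

\begin{prop}\label{trans}Over the stack of pure sheaves $G$ of degree $d$ with $H^0(G(1))=0$ and with support not containing $L$, we have
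\[\int\wt(G)\,\sF_{G|_L}[X]=(q^2z)^d\sum_{|\nu|=d}\frac{\tau_\nu^2\,\tH_\nu[-(1+q)X]}{w_\nu}.\]
\end{prop}
\begin{proof}Fix $\chi(G)=\chi$. The map $G\mapsto G|_L$ defines a function $\rho$ on the stack $\Coh_d(L)$ of torsion sheaves of length $d$. For $o\in L$, identify $\p^2-\{o\}$ with the total space of $\mo_{\p^1}(1)$, so that $L-\{o\}$ is the fibre at $\infty$. A sheaf $G$ avoiding $o$ is then a negative bundle $V$ on $\p^1$ of rank $d$ with $\chi(V)=\chi$, together with a map $\theta:V\to V(1)$. Its restriction to $L$ is $\theta_\infty\in[\mathfrak{gl}_d/GL_d]$. Let $\rho^*$ be the function on $[\mathfrak{gl}_d/GL_d]$ defined in the same way by the pairs $(V,\theta^*:V\to V(-2))$.

For an invariant function $f$ on $\mathfrak{gl}_d$, put
\[\widehat f(u)=\int_{\mathrm{tr}(u\eta)=0}f(\eta)-\int_{\mathrm{tr}(u\eta)=1}f(\eta).\]
For a linear subspace $I$, the same formula gives $\widehat{1_I}=q^{\dim I}1_{I^\perp}$. Fix $V$ and a basis of $V_\infty$. By Serre duality, the values $\theta_\infty$ and the values $\theta^*_\infty$ form subspaces $I$ and $I^\perp$. So $V$ contributes $q^{h^0(\mathcal End\,V)}1_I$ to $\rho$, and $q^{h^1(\mathcal End\,V)}1_I$ to $\widehat{\rho^*}$. Hence $\rho=q^{d^2}\widehat{\rho^*}$ on the sheaves avoiding $o$.

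Every $\theta^*$ is nilpotent. For a partition $\mathbf a$ of $d$, let $\Fl^0_{\mathbf a}(\eta)$ be the class of the flags of type $\mathbf a$ such that $\eta$ maps each step into the previous one. Suppose the kernels of the powers of a nilpotent $\eta$ form a flag of type $\nu$. Then $\Fl^0_\nu(\eta)=1$, and $\Fl^0_{\mathbf a}(\eta)=0$ unless $\nu$ dominates $\mathbf a$. So $\rho^*=\sum c_{\mathbf a}\Fl^0_{\mathbf a}$ for some $c_{\mathbf a}\in\bk$. The annihilator of the nilradical of a parabolic subalgebra is that subalgebra. Therefore
\[\rho=q^{d^2}\sum_{\mathbf a}c_{\mathbf a}\,q^{\binom d2-\sum\binom{a_i}2}\Fl_{\mathbf a}.\]
The $c_{\mathbf a}$ do not depend on $o$, so this holds on all of $\Coh_d(L)$.

The nilpotent cone of $\mathfrak{gl}_a$ has class $q^{a^2-a}$, and
\begin{equation}\label{euler}\sum_a\frac{q^{a^2-a}}{\gamma_a(q)}x^a=\Exp\Big[\frac x{q-1}\Big].\end{equation}
Hence $\sum_a[\Coh_a(L)]x^a=\Exp[(1+q)x/(q-1)]$. For the zero matrix of size $a$, the coefficients of $\sF$ are $q$-multinomial coefficients, so $\sF[X]/\gamma_a(q)=(-1)^aq^{-\binom a2}h_a[X/(1-q)]$. Lemma \ref{hl}(3) now gives
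\begin{align*}
\int_{\Coh_d(L)}\Fl_{\mathbf a}\cdot\sF[X]&=\prod_ih_{a_i}\Big[\frac{(1+q)X}{q-1}\Big],\\
\int_{[\mathfrak{gl}_d/GL_d]}\Fl^0_{\mathbf a}\cdot\sF[X]&=(-1)^d\prod_iq^{-\binom{a_i}2}h_{a_i}\Big[\frac X{1-q}\Big].
\end{align*}
Thus $\int\rho\cdot\sF[X]=(-1)^dq^{d^2+\binom d2}\int\rho^*\cdot\sF[-(1+q)X]$. After multiplying by $\wt(G)=(-1)^dq^{d(3-d)/2}z^{-\chi}$ we obtain
\[q^d\int q^{d^2}z^{-\chi}\rho^*\cdot\sF[-(1+q)X].\]
A pair $(V,\theta^*)$ is a pure sheaf supported on the $(-2)$-curve of the Hirzebruch surface $\mathbb F_2$, and its weight is $q^{d^2}z^{-\chi}$. The bundle $V$ is an iterated extension of the $V_j(2-2j)$, so it is negative if and only if $V_1=\ker\theta^*$ is. Sum over $\chi$ and apply Lemma \ref{one}.
\end{proof}

\begin{coro}\label{total}$[\mm^{ss}(d,\chi)]=s_{e,n}(q)$ in $\hk$.\end{coro}
\begin{proof}Take $E=L$ in \eqref{dec}. Let $\mf$ consist of the $F$ with $F^\flat$ negative and $H^0(G(1))=0$. The functors $F\mapsto F^\flat$ and $F\mapsto G$ are left exact, so $\mf$ is closed under subsheaves and extensions. We have $\chi(G)\leq0$, so $\chi(F)$ is bounded above in each degree by the proof of Proposition \ref{key}. A sheaf outside $\mf$ contains $\mo_{C'}(-1)$ for some curve $C'$, so it is unstable if $\chi\ll0$. Propositions \ref{key} and \ref{trans} give $Z(\mf)=\mz(zT)$. Since $\bh_d$ is a Laurent polynomial, the coefficient of $T^dz^k$ in $\Log\mz(zT)$ is $\bh_d(q,1)/(q-1)$ for $k\gg0$. Apply Lemma \ref{trunc} and compare with \eqref{s}.
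\end{proof}

\begin{flushleft}{\textbf{$\dagger$ \large{One curve at a time.}}}\end{flushleft}

Let $C\subset S$ be any reduced curve. Let $\mf_C$ be the class of pure sheaves $F$ supported on $C$ with the following property: $\Hom(V,F)=0$ whenever $V$ is the direct image of a semistable bundle of slope $>-2$ on the normalization of a component of $C$. For a smooth component this says that $F^\flat$ is negative. The next lemma uses the technique of \cite{ny}; compare \cite[Lemma 3.1]{zh}.

\begin{lemma}\label{blow}Let $\pi$ be the blow-up of a point of $C$, with exceptional curve $E$. Put $\um=\mf_E$. Let $\mf'\subset\mf_{\pi^{-1}C}$ consist of the sheaves with no nonzero map to a member of $\um$. Then $Z(\mf_{\pi^{-1}C})=Z(\mf')Z(\um)$. Every $F\in\mf'$ has $c_1(F).E\geq0$. The functor $\pi^!=L\pi^*(-)(E)$ identifies $\mf_C$ with the part of $\mf'$ where equality holds, and it preserves weights.
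\end{lemma}
\begin{proof}The class $\um$ is closed under subsheaves, extensions, and tensoring with the canonical bundle. So each $F\in\mf_{\pi^{-1}C}$ is uniquely an extension of some $U\in\um$ by some $F'\in\mf'$: take for $U$ a quotient in $\um$ of largest multiplicity. We have $\Ext^2(U,F')=0$, and every such extension lies in $\mf_{\pi^{-1}C}$. So \eqref{mult} gives the product formula.

For $F\in\mf'$, both $\Hom$ and $\Ext^2$ from $\mo_E(-1)$ to $F$ vanish. Hence $c_1(F).E=\dim\Ext^1(\mo_E(-1),F)\geq0$. If it is zero, then $F=\pi^!G$ for a complex $G$, by Orlov's decomposition for a blow-up. The sheaf $F$ has Tor-amplitude $[-1,0]$ and $\pi$ is surjective, so $G$ has the same amplitude. Being generically zero, $G$ is a pure sheaf, and it lies in $\mf_C$ by adjunction.

Conversely let $G\in\mf_C$. Pulling back a two-term locally free resolution shows that $\pi^!G$ is a pure sheaf whose cycle is the pull-back of that of $G$. As $R\pi_*\pi^!G=G$, the weights agree. For $k\geq-1$, $R\pi_*\mo_E(k)$ is a sheaf of finite length, so adjunction gives $\pi^!G\in\mf_{\pi^{-1}C}$. For $U\in\um$, the finite length sheaf $\pi_*U(-E)$ is zero, since $\Hom(\mo_E(-1),U)=0$. So $\Hom(\pi^!G,U)=0$.
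\end{proof}

\begin{proof}[Proof of Theorem \ref{fib}]For the normal crossing curve $\bigcup E_i$, apply Proposition \ref{key} to $E_1,E_2,\ldots$ in turn. At each step the germs $\Gamma_k$ are the branches of the components already treated. We find that the sheaves in $\mf_{\bigcup E_i}$ with types $\lambda^i$ contribute
\[\prod_iZ^{E_i}_{\lambda^i}\prod_{i<j}\tH_{\lambda^j}[W_{\lambda^i}]^{E_i.E_j},\]
and that $\chi$ is bounded above for each cycle. By \eqref{ZE}, the contribution has the form $\Psi\prod_i\Omega^{g_i}_{\lambda^i}$ with $\Psi\in R_0((z))$. This lifts the generating series to $R$. By Proposition \ref{adm}, the coefficient of $T^{\pi^*D}z^k$ in the $\Log$ of the lift is $\bh_D(q,1)/(q-1)$ for $k\gg0$.

Now blow down one curve at a time. The constructions in Lemma \ref{blow} preserve the types at the generic points of the other components. So $Z(\mf')$, and hence the series downstairs, again have the above form, type by type. A product $\Psi\prod\Omega^{g_i}_{\lambda^i}$ with $\Psi\neq0$ is nonzero in $\hk((z))$, as one sees from virtual Poincar\'e polynomials. Thus the lift of $Z(\mf')$ also involves only monomials $T^{D'}$ with $D'.E\geq0$. On such series, discarding the monomials with $D'.E>0$ commutes with $\Log$. Moreover $\Log Z(\um)$ involves only multiples of $E$. So the coefficient of $\Log$ at a divisor downstairs equals the coefficient at its pull-back. We obtain a lift of $Z(\mf_C)$ as in Lemma \ref{trunc}, with $c_D=\bh_D(q,1)/(q-1)$.

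The class $\mf_C$ is closed under subsheaves and extensions. By Lemma \ref{blow} it is constructible, with $\chi$ bounded above for each cycle. The image of a nonzero map $V\to F$ as in the definition of $\mf_C$ comes from a quotient bundle on the normalization, so its slope is bounded below. Hence $\mf_C$ contains the semistable sheaves with $\chi\ll0$, and Lemma \ref{trunc} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem.}
\begin{flushleft}{\textbf{$\dagger$ \large{Semistable sheaves modulo scalars.}}}\end{flushleft}

A \emph{stack with scalars} is a stack $\mx$ with a central subgroup $\mathbb G_m$ of its inertia. It is a $\mathbb G_m$-gerbe over its rigidification $\mx^r$. For example $\mm(d,\chi)^r=M(d,\chi)$. Products carry the diagonal scalars. We call
\[\delta(\mx)=[\mx^r]-(q-1)[\mx]\]
the \emph{defect}. If $\mx$ has line bundles whose weights are coprime, then the gerbe is trivial and $\delta(\mx)=0$.

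Let $\mathcal R$ be the $\bz[q^{\pm1}]$-algebra spanned by 1 and the stacks with scalars. We impose the cut and paste relations, and $\my=q^k\mx$ whenever $\my\to\mx$ is a vector bundle stack of dimension $k$ given by a complex of weight zero. Such a complex descends to $\mx^r$. So $[\mx]$ and $[\mx^r]$ both depend linearly on the class of $\mx$ in $\mathcal R$.

Map $\bz[q^{\pm1}][b_1,b_2,\ldots]$ to $\mathcal R$ by $b_a\mapsto BGL_a$, and put $b_0=1$. Define $\bz[q^{\pm1}]$-algebra maps $\phi_m$ from this polynomial ring to $R_0$ by
\[\phi_m(b_a)=1/\gamma_{a/m}(q^{m^2})\ \text{ if } m\mid a,\qquad\phi_m(b_a)=0\ \text{ otherwise.}\]

\begin{lemma}\label{rig}If $\mx$ is represented in $\mathcal R$ by a polynomial $f$ without constant term, then $[\mx^r]=\sum_m\epsilon_m\phi_m(f)$.\end{lemma}
\begin{proof}We may assume that $f$ is a monomial. For $f=b_n$ the claim is \eqref{eps}. Stratifying the $a\times c$ matrices by rank gives, in $\mathcal R$,
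\[(q^{ac}-1)b_ab_c=\sum_{k=1}^{\min(a,c)}q^{-k(a+c-2k)}b_kb_{a-k}b_{c-k}.\]
This relation also holds after applying $\phi_m$. Indeed, if $m$ divides $a$ and $c$, it becomes the count of $\frac am\times\frac cm$ matrices by rank, with $q$ replaced by $q^{m^2}$. Otherwise all its terms vanish. The sum of the indices is smaller on the right side, so the lemma follows by induction.
\end{proof}

\begin{prop}\label{wall}We have $[\mm^{ss}(d,\chi)]=s_{e,n}(q)$ and $[\mm^{ss}(d,\chi)^r]=\sum_{m\mid n}\epsilon_ms_{e,n/m}(q^{m^2})$ in $\bk$.\end{prop}
\begin{proof}We run the wall-crossing of Bousseau \cite{bo}, arranged as in \cite[\S2]{zh}, inside $\mathcal R$. Let $\sigma_{b,t}$, for $b\in\mathbb R$ and $t>0$, be the Bridgeland stability condition on $\p^2$ with central charge $-\ch_2^b+\frac{t^2}2\ch_0+it\ch_1^b$. For $v\in K(\p^2)$ and $\sigma$ in the convex set $\{\ch_1^b(v)>0\}$, let $\mm_\sigma(v)$ be the stack of semistable objects of class $v$ in the heart. Put $\Delta=\ch_1^2-2\ch_0\ch_2\in\bz$. We use the following standard facts (see \cite{msc,bo}, and \cite{lz} for (c)).

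(a) $\mm_\sigma(v)$ is of finite type, and is empty unless $\Delta(v)\geq0$. Line bundles are stable up to shift. For $v$ of rank 0 and $t\gg0$, it is the stack of semistable sheaves.

(b) For $\sigma$ near $\sigma_0$, the stack $\mm_{\sigma_0}(v)$ is the union of the Harder--Narasimhan strata for $\sigma$ whose classes $v_1,\ldots,v_k$ have $\Delta(v_i)\geq0$ and the same $\sigma_0$-phase as $v$. There are finitely many of them, and $\Delta(v_i)<\Delta(v)$ if $k\geq2$.

(c) $\Ext^j$ vanishes for $j\geq2$ between semistable objects of the same phase in $(0,1)$.

Let $s_\sigma(v)$ be the virtual Poincar\'e series of $\mm_\sigma(v)$, written in $q^{1/2}$. Put $s_\sigma(v)=0$ for non-integral $v$. We claim that $\mm_\sigma(v)$ is represented by a polynomial $f$ without constant term such that
\[\phi_m(f)=s_\sigma(v/m)(q^{m^2})\quad\text{for all }m\geq1.\]
We use induction on $\Delta(v)\geq0$. By (b) and (c), in $\mathcal R$ we have
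\[\mm_{\sigma_0}(v)-\mm_\sigma(v)=\sum_{k\geq2}\ \sum_{(v_1,\ldots,v_k)}q^{-\sum_{i<j}\chi(v_j,v_i)}\prod_i\mm_\sigma(v_i).\]
Represent the factors on the right by induction, and apply $\phi_m$. Only the terms with all $v_i$ divisible by $m$ survive. Since $\chi$ is bilinear, they give the right side of the same identity for $v/m$, with $q$ replaced by $q^{m^2}$. So the claim holds at $\sigma_0$ if and only if it holds at $\sigma$. It is thus enough to check it at one point.

Take $t=\frac14$, and choose $b$ so that $v$ has phase $\frac12$. This means $b=\ch_2/\ch_1$ in rank zero, and $\ch_1^b=(\Delta+t^2\ch_0^2)^{1/2}$ otherwise. Let $U\in\mm_\sigma(v)$. If $b+t<k<b+3-t$, then $\mo(k)$ has phase $>\frac12$ and $\mo(k-3)[1]$ has phase $<\frac12$. So $R\Hom(\mo(k),U)=0$ by Serre duality. There are two consecutive such integers $k$. By Beilinson's theorem, $U$ is $\mo(j)^{\oplus a}$ or its shift. Hence $\mm_\sigma(v)=BGL_a$ if $v=\pm a[\mo(j)]$, and it is empty otherwise. The claim holds with $f=b_a$ or $f=0$.

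In particular $[\mm^{ss}(d,\chi)]=\phi_1(f)$ lies in $R_0$, which injects into $\hk$. Corollary \ref{total} now gives the first formula, and Lemma \ref{rig} gives the second.
\end{proof}

\begin{flushleft}{\textbf{$\dagger$ \large{Stable sheaves.}}}\end{flushleft}

Fix the slope $\chi/d=\chi'/e$, and write $\mm_j=\mm(je,j\chi')$ and $M_j=\mm_j^r$. The semistable sheaves of this slope form an abelian category, on which $\Ext^2$ vanishes. On any family of such sheaves $F$ of degree $je$, the line bundles $\det R\Gamma(F(k))$ have weights $j(\chi'+ke)$. So the family carries a line bundle of weight $j$.

We use Ekedahl's result \cite{ek} on the stacks $\Sym^k\mx=[\mx^k/\mathfrak S_k]$. The map $\mx\mapsto\sum_k[\Sym^k\mx]x^k$ induces a homomorphism $\bk\to1+x\bk[[x]]$, which is the usual one on $R_0$. It therefore extends $\Exp$ to a group isomorphism $x\bk[[x]]\to1+x\bk[[x]]$.

\begin{proof}[Proof of Theorem \ref{main}]Part (1) is contained in Proposition \ref{wall}.

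\emph{Step 1.} Let $\mathfrak m(x)$ be the sum over $k\geq0$ of $(-1)^k$ times the series of the stack of flags $0=F_0\subsetneq\cdots\subsetneq F_k=F$ in our category. Here a sheaf $F$ of degree $je$ is counted with $x^j$. Since $\Ext^2$ vanishes, $\mathfrak m$ is the inverse of $1+\sum s_{e,j}x^j$ for the product $\circ$. By \eqref{P},
\[\mathfrak m=\Exp\Big[\sum_jP_{e,j}x^j/(1-q)\Big].\]

Suppose $F$ differs from its socle $F^s$. Given a flag, let $i$ be maximal with $F_i\subset F^s$, and consider the nonzero subobject $F^s\cap F_{i+1}$. Insert it into the flag if it differs from $F_i$, and delete it otherwise. This is a piecewise algebraic involution which changes the parity of $k$. So only polystable sheaves contribute to $\mathfrak m$.

Now consider the abelian category of pairs $(F,\theta)$, with $F$ polystable of our slope and $\theta$ a nilpotent endomorphism. Let $\mathcal P(x)$ be its generating series. Its stacks of extensions have the form $[\Hom(F'',F')/\Hom(F'',F')]$, which has class 1. So its alternating sum of flags is the ordinary inverse $\mathcal P^{-1}$. By the same involution only the semisimple objects contribute, and these are the pairs $(F,0)$. Hence $\mathcal P^{-1}=\mathfrak m$, that is,
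\begin{equation}\label{Pnil}\mathcal P(x)=\Exp\Big[\sum_j\frac{P_{e,j}}{q-1}x^j\Big].\end{equation}

\emph{Step 2.} We have $\mathcal P(x)=\prod_j\mathcal P_j(x^j)$, where $\mathcal P_j$ counts the pairs whose stable summands all lie in $M_j$, graded by the number of summands. Fix $j$. Let $\mn_a\to M_j$ be the stack of pairs $(F,\theta)$ with $F$ geometrically a sum of $a$ copies of one stable sheaf. Put $\mn_0=M_j$ and $\mn=\coprod_a\mn_a$. Write $\Sym_{M_j}$ for the union of the symmetric powers relative to $M_j$. Define stacks $\ma^\pm_{j,a}$ over $M_j$, placed in degree $a\geq1$, recursively:
\[\ma^+_{j,a}=\big(\mn\times_{M_j}\Sym_{M_j}(\ma^-_{j,<a})\big)_a,\qquad\ma^-_{j,a}=\big(\Sym_{M_j}(\ma^+_{j,<a})\big)_a.\]
Then $\ma^+_{j,1}=\mm_j$ and $\ma^-_{j,1}=\emptyset$. Moreover
\begin{equation}\label{iso}\mn\times_{M_j}\Sym_{M_j}(\ma_j^-)\cong\Sym_{M_j}(\ma_j^+),\end{equation}
since in degree $a\geq1$ both sides are $\ma^+_{j,a}\amalg\ma^-_{j,a}$.

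For a graded stack $\my$ over $M_j$ with $\my_0=M_j$, let $\Conf(\my)$ be the stack of finite sets of distinct points of $M_j$, each equipped with an object of $\my_{>0}$ over it. The series of $\Conf(\mn)$ is $\mathcal P_j$. The natural morphisms
\[\Conf(\my\times_{M_j}\my')\to\Conf(\my)\times\Conf(\my'),\qquad\Conf(\Sym_{M_j}\ma)\to\Sym\ma\]
are equivalences on $\mathbb C$-points, so they preserve classes. Put $\mathcal E_{j,a}=[\ma^+_{j,a}]-[\ma^-_{j,a}]$. Applying $\Conf$ to \eqref{iso} gives $\mathcal P_j=\Exp[\sum_a\mathcal E_{j,a}x^a]$. Comparing with \eqref{Pnil}, we get
\begin{equation}\label{err}\frac{P_{e,n}}{q-1}=[\mm_n]+\sum_{ja=n,\ a\geq2}\mathcal E_{j,a}.\end{equation}

\emph{Step 3.} Let $a\geq2$ and $\my^\pm=\mm_j\times_{M_j}\ma^\pm_{j,a}$. Over a field-valued point $G$ of $\mm_j$, the functor $\Hom(G,-)$ identifies the fibre of $\mn$ with the stack of vector spaces with a nilpotent endomorphism. So the fibres of $\my^\pm$ are obtained from that stack by the recursion of Step 2. By \eqref{iso} and \eqref{euler}, they have equal classes. Hence $[\my^+]=[\my^-]$.

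Give $\my^\pm$ the scalars of $G$, so that its rigidification is $\ma^\pm_{j,a}$. Then
\[\mathcal E_{j,a}=\delta(\my^+)-\delta(\my^-).\]
The stack $\my^\pm$ has a line bundle of weight $j$. It also has the line bundle $\det\Hom(G,F)$ of weight $-a$, where $F$ is the direct sum of all the sheaves making up the point of $\ma^\pm_{j,a}$. So $\mathcal E_{j,a}=0$ if $\gcd(j,a)=1$. If $n$ is squarefree, this applies to every term in \eqref{err}.

Otherwise the remaining terms have $a\geq p$. The fibres of $\mn_a$, and hence those of $\ma^\pm_{j,a}$, have dimension $\leq-a$. So $\dim\ma^\pm_{j,a}\leq(d/a)^2+1-a\leq d^2/p^2$. This proves (2).

Suppose $\mx$ has a vector bundle of rank $r>0$ and weight one. Its frame bundle is a $GL_r$-torsor over $\mx$ and a $PGL_r$-torsor over $\mx^r$. The hypothesis of (3) extends to torsors over stacks, by stratifying into quotients by general linear groups. So it gives $\mu_A(\delta(\mx))=0$. This applies to $\my^\pm$ and to $\mm_n$, with the bundle $H^0(G(k))$ for $k\gg0$. Now (3) follows from \eqref{err}.
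\end{proof}

\begin{flushleft}{\textbf{$\dagger$ \large{The scheme level.}}}\end{flushleft}

\begin{proof}[Proof of Theorem \ref{sch}](1) A strictly semistable sheaf is an extension of semistable sheaves whose degrees $d_1,d_2$ are positive multiples of $e$. These extensions form a stack of dimension $d^2-d_1d_2\leq d^2-e(d-e)$. Rigidifying raises the dimension by one. So (1) follows from Proposition \ref{wall}.

(2) Put $\delta_p=\delta(BGL_p)=[BPGL_p]-[PGL_p]^{-1}=\epsilon_p/(q^{p^2}-1)$. By Theorem \ref{main}(2), we must compute $\delta(\mm_p)$. Proposition \ref{wall} gives
\[\delta(\mm^{ss}(d,\chi))=P(q^{p^2})\,\delta_p.\]
A stratum on which the universal sheaf has a subobject of degree $je$, with $0<j<p$, carries line bundles of weights $j$ and $p$. So it has no defect. This covers the sheaves which are not polystable, using the socle. It also covers the polystable sheaves whose stable summands do not all have the same degree and the same multiplicity. As $p$ is prime, two strictly semistable strata remain. One consists of the sheaves $G^{\oplus p}$, and is $M_1\times BGL_p$ because $M_1$ is fine. The other consists of the sums of $p$ distinct points of $M_1$.

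For a variety $X$, put $\psi(X)=\delta(\Sym^p(X\times B\mathbb G_m))$. A stratum on which a nonempty proper subset of the $p$ points is distinguished has no defect, again because it has line bundles of coprime weights. This has two consequences. First, $\psi$ is additive for cut and paste. Second, the locus of $p$ distinct points has defect $\psi(X)-[X]\psi(\mathrm{pt})$, since the multiplicities are not all equal on any diagonal stratum other than the smallest.

We also have $\psi(X\times\mathbb A^1)=q^p\psi(X)$. The identity $[M_1]=P(q)$ holds in the Grothendieck ring of varieties after multiplication by a product $u(q)$ of factors $q$ and $q^i-1$. Since $u(q^p)$ is invertible in $\bk$, we get $\psi(M_1)=P(q^p)\psi(\mathrm{pt})$. Therefore
\[P(q^{p^2})\,\delta_p=\delta(\mm_p)+P(q)\,\delta_p+\big(P(q^p)-P(q)\big)\psi(\mathrm{pt}).\]
Apply the same stratification to the stack $[\mathfrak{gl}_p/GL_p]$ of sheaves of length $p$ on $\mathbb A^1$. It has no simple objects, so we get
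\[q^{p^2}\delta_p=q\,\delta_p+(q^p-q)\psi(\mathrm{pt}).\]
Eliminating $\psi(\mathrm{pt})$ proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}](1) For $n=1$ the defect is zero. For $n=2,3$ use Theorem \ref{sch}(2) and \cite{be}.

(2) We work in $\hk$. By \eqref{eps}, the equalities $[BPGL_n]=[PGL_n]^{-1}$ all hold if and only if $\epsilon_m=0$ for all $m>1$. For $n>1$ we have $e(d-e)\geq d-1$. So the proof of Theorem \ref{sch}(1) gives
\[\delta(\mm(d,\chi))\equiv\sum_{m\mid n,\ m>1}\epsilon_m\,s_{e,n/m}(q^{m^2})\mod A_{d^2+2-d}.\]
This proves one direction. Conversely, assume the congruences, and let $n>1$ be minimal with $\epsilon_n\neq0$. For $(d,\chi)=(ne,n)$ the sum is $\epsilon_ns_{e,1}(q^{n^2})$. Since $\mm(e,1)$ is irreducible of dimension $e^2$, we have $s_{e,1}(q^{n^2})=q^{d^2}(1+O(q^{-1}))$. So $\epsilon_n\equiv0$ modulo $A_{2-ne}$ for every $e$, a contradiction.
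\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
\appendix
\section{The poles of the generating series.}
\begin{prop}\label{adm}(1) The $\bh_d$ and the coefficients of \eqref{HD} lie in $\Lambda=\mathbb Q[q^{\pm1},z^{\pm1},\alpha_{ik}^{\pm1}]$.

(2) In \eqref{HD}, replace each $\prod_kN_{\lambda^i}(\alpha_{ik}^{-1})/w_{\lambda^i}$ by $\Omega^{g_i}_{\lambda^i}$. Then the coefficients change by elements of $(1-z)\Lambda'$, where $\Lambda'=\mathbb Q(q)[z^{\pm1},\alpha_{ik}^{\pm1}]$.
\end{prop}
\begin{proof}(1) Call a series with constant term 1 \emph{admissible} if $\kappa$ times its $\Log$ has coefficients in $\Lambda$. We use the Cauchy identity
\[\sum_\lambda\tH_\lambda[X]\tH_\lambda[Y]/w_\lambda=\Exp[XY/\kappa]\]
and three results of Mellit \cite{me1}.

(a) The series $\sum_\lambda\prod_kN_\lambda(\alpha_k^{-1})\prod_l\tH_\lambda[X_l]/w_\lambda$ are admissible.

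(b) Contracting two alphabets by the pairing $(\tH_\lambda,\tH_\nu)=\delta_{\lambda\nu}w_\lambda$ preserves admissibility, provided each coefficient of the result is a finite sum.

(c) The operators $\tH_\lambda\mapsto\tau_\lambda^{\pm1}\tH_\lambda$ preserve admissibility.

Call a function $c$ of several partitions admissible if $\sum c(\lambda^1,\lambda^2,\ldots)\prod_i\tH_{\lambda^i}[X_i]/w_{\lambda^i}$ is admissible. By the Cauchy identity, we may add arguments on which $c$ does not depend. A product of two admissible functions is admissible: contract their series with one copy of $\sum_\lambda\tH_\lambda[X]\tH_\lambda[Y]\tH_\lambda[Y']/w_\lambda$ for each argument.

The functions $N_\lambda(\alpha^{-1})$, $\tau_\lambda^{\pm1}$ and $q^{\pm|\lambda|}$ are admissible. After adjoining a variable $u$ to $\Lambda$, so is
\[\tau_\lambda^{-1}\tH_\lambda[u-1]=\prod_{(i,j)\in\lambda}(1-uq^{1-j}z^{1-i})=\Exp[-u\beta_\lambda].\]
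Taking products over any number of such variables shows that $\sum_\lambda\Exp[Y\beta_\lambda]\tH_\lambda[X]/w_\lambda$ is admissible. For $a\in\bz[q]$, the Cauchy identity gives
\[\sum_{\lambda,\nu}\tH_\nu[aW_\lambda]\frac{\tH_\lambda[X]\tH_\nu[Y]}{w_\lambda w_\nu}=\Exp\Big[\frac{aY}\kappa\Big]\sum_\lambda\Exp\Big[\frac{aY\beta_\lambda}{qz}\Big]\frac{\tH_\lambda[X]}{w_\lambda}.\]
So $\tH_\nu[aW_\lambda]$ is an admissible function of $(\lambda,\nu)$. The sums in \eqref{Z} and \eqref{HD} come from products of these functions, by specializing each $X_i$ to a single variable, since $\tH_\lambda[T]=T^{|\lambda|}$. This proves (1).

(2) Mellit shows in \cite[\S\S3--5]{me2} that $w_\lambda\Omega^g_\lambda=f_\lambda\prod_kN_\lambda(\alpha_k^{-1})$ is a Laurent polynomial. Here the expansion of $f_\lambda$ in the $\alpha_k^{-1}$ has constant term 1, and its coefficients are regular functions of $\lambda$ in the sense of \cite[Definition 5.1]{me2}. Lemma 5.1 of \cite{me2} states the following, over a $\lambda$-ring containing $\mathbb Q(q)[z^{\pm1}]$ and torsion free over it. Suppose $c_\emptyset=1$ and $(1-z)\Log\sum c_\lambda\tH_\lambda[X]$ has coefficients in the ring. Then multiplying $c_\lambda$ by such an expansion changes the $\Log$, order by order, by a series with coefficients in the ring.

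Apply this to one alphabet $X_i$ at a time in the series from (1), after dividing by its value at $X_i=0$. The ring is that of symmetric functions over $\Lambda'$ in the other alphabets, truncated in a large degree. Each coefficient of the new series is a Laurent polynomial in the $\alpha_{ik}$, so the expansions terminate. The $\Log$ thus changes by a series over $\Lambda'$, and the hypothesis still holds for the next alphabet. Finally put $X_i=T_i$.
\end{proof}

\end{document}
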